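\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\m}{\mathsf{m}}

\begin{document}

\title[Radial Sobolev-type inequalities on Cartan-Hadamard manifolds]{A short proof of the radial Sobolev-type inequalities \\ on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46E35. Secondary: 26D10, 53C21, 58C40.}
\keywords{Sobolev inequality; radial functions; Cartan-Hadamard manifolds; negative curvature.}

\begin{abstract}
Muratori and Roncoroni proved that, on a Cartan-Hadamard manifold whose radial curvatures are at most $-C_0\,r^{-\beta}$ at infinity, with $\beta\in(0,2)$, radial functions satisfy $\|f\|_p\le C_p\|\nabla f\|_2$ for every $p>2$ up to the Sobolev exponent. They also found the optimal dependence of $C_p$ on $p$. We give a short proof of the whole theorem. The inequality comes from one integration by parts and the Cauchy-Schwarz inequality, by a computation that is the same in every dimension and includes the critical exponent. Optimality comes from two rescalings of a bump function on an explicit manifold. The method also covers the borderline case $\beta=2$.
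\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a \emph{Cartan-Hadamard} manifold, that is, a complete and simply connected Riemannian manifold of nonpositive sectional curvature, and let $N\ge2$ be its dimension. Two members of the family
\begin{equation}\label{family}
\|f\|_{L^p(M)}\le C_p\,\|\nabla f\|_{L^2(M)}
\end{equation}
are classical. The \emph{Sobolev inequality}, with $p=2^\ast:=2N/(N-2)$, is always available if $N\ge3$ (see \cite[Chapter 8]{Hebey}). The \emph{Poincar\'e inequality}, with $p=2$, holds by a theorem of H.P.~McKean \cite{McKean} when the curvature stays below a negative constant.

M.~Muratori and A.~Roncoroni \cite{MR} studied curvatures that may vanish at infinity, but stay below $-C_0\,r^{-\beta}$ at large distance $r$ from a pole. Their main theorem concerns the \emph{sub-hyperbolic} range $\beta\in(0,2)$. It says that \emph{radial} functions satisfy \eqref{family} for all finite $p\in(2,2^\ast]$, with
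\begin{equation}\label{cp}
C_p=\frac{C\,p^{\frac{2+\beta}{2(2-\beta)}}}{(p-2)^{\frac{\beta}{2-\beta}}}\,,
\end{equation}
and that this function of $p$ cannot be improved. The purpose of this note is to give a simpler proof of both assertions (Theorem \ref{main}). With a few more lines we recover their result on the \emph{quasi-Euclidean} case $\beta=2$ (Theorem \ref{quasi}).

\smallskip
The argument runs as follows. The curvature bound implies that, up to constants, the ratio of volume to boundary area of the ball $B_r$ is at most $h(r)=\min\{r,r^{\beta/2}\}$. An integration by parts then gives
\[
\|f\|_p^{p/2}\le p\,\big\|h\,|f|^{\frac{p-2}{2}}\big\|_\infty\,\|\nabla f\|_2\,,
\]
and for radial $f$ the supremum is controlled by the fundamental theorem of calculus. The resulting constant is a sum of two terms, of orders $\sqrt p$ and $(p-2)^{-\beta/(2-\beta)}$, and this sum is comparable to \eqref{cp}. The first term comes from a neighbourhood of the pole and the second from infinity. Each is matched by a bump function placed in the corresponding region.

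\smallskip
\emph{Earlier proofs.} In \cite{MR} the problem is reduced to a weighted inequality on the half-line, a step that we keep. The two-sided characterization of weighted Hardy inequalities \cite[Theorem 6.2]{OK} is then applied, and the supremum occurring in it is estimated by studying its limits and its critical points. The lower bound on $\Delta r$ is taken from \cite[Lemma 4.1]{GMV}, the endpoint $p=2^\ast$ from the Sobolev inequality on $M$, and optimality from the asymptotics of a Jacobi equation. None of these ingredients is needed below. From geometry, the proof of Theorem \ref{main} uses only Hessian comparison with $\mathbb R^N$, the Riccati identity for $\Delta r$, and the formulas for the curvature of a model.

The Hardy characterization had already been used on particular models in \cite{GM}. D.~Andreucci and A.F.~Tedeev \cite{AT} extended the inequality to exponential weights on $\mathbb R^N$ and to other powers of the gradient, following the approach of \cite{MR}. The parameter that we call $n$ also appears in their work. Radial embeddings on models with the full Sobolev norm on the right-hand side are treated in \cite{DLP}. We are not aware of a proof of Theorem \ref{main} that avoids the Hardy characterization.

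\smallskip
\emph{Origin of the tools.} Each step of our argument is classical, and we claim only the way in which the steps are combined. The pointwise bound is the radial lemma of Strauss \cite{Strauss} and Ni \cite{Ni}, and pairing it with a Hardy-type inequality is a familiar device in $\mathbb R^N$. Integration by parts against a radial field is the usual route to the inequalities of Hardy and McKean: see \cite{Yau}, and \cite{Nguyen,KKPZ} for versions with general powers on Cartan-Hadamard manifolds. The bound $|\Hess r|\le\Delta r$ is used in the Riccati identity as in \cite[Theorem 2.15]{Xin}. Logarithmic test functions go back at least to Moser \cite{Moser}.

\subsection{Plan of the paper}
The two theorems are stated in Section \ref{sec:stat}. Section \ref{sec:prel} contains a geometric lemma and a one-dimensional lemma, from which the theorems are deduced in Section \ref{sec:proofs}.

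\section{Statements of the main results}\label{sec:stat}

\subsection{Basic notations}
Fix a pole $o\in M$ and let $r$ be the distance from $o$, with balls $B_r$ and spheres $S_r$. We write $\Sect_\omega$ for the curvature of any plane containing $\nabla r$, and $\Ric_o:=\Ric(\nabla r,\nabla r)$. We put $2^\ast=\infty$ if $N=2$. The best radial constant in \eqref{family} is
\[
\Lambda_p(M):=\sup\left\{\frac{\|f\|_{L^p(M)}}{\|\nabla f\|_{L^2(M)}}:\ f\in C^1_c(M)\setminus\{0\}\text{ depends only on }r\right\}.
\]

If $\psi$ is a smooth odd function, positive on $(0,\infty)$ and with $\psi'(0)=1$, the \emph{model} $\mathbb M^N_\psi$ is $\mathbb R^N$ with the metric $dr^2+\psi(r)^2d\theta^2$. Its radial curvature is $-\psi''/\psi$, and each sectional curvature is a convex combination of $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$. Hence the model is Cartan-Hadamard whenever $\psi$ is convex on $[0,\infty)$.

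The letter $C$ denotes positive constants that may change from line to line. They depend only on $N$ and on the constants in the curvature assumption, and never on $p$.

\subsection{The results}
The following statements are Theorems 2.1 and 2.2 of \cite{MR}.

\begin{theorem}\label{main}
Let $\beta\in(0,2)$ and $C_0,R_0>0$. If $M$ is an $N$-dimensional Cartan-Hadamard manifold with
\begin{equation}\label{curv}
\Sect_\omega\le-C_0\,r^{-\beta}\qquad\text{on }M\setminus B_{R_0}\,,
\end{equation}
then
\begin{equation}\label{upper}
\Lambda_p(M)\le\frac{C\,p^{\frac{2+\beta}{2(2-\beta)}}}{(p-2)^{\frac{\beta}{2-\beta}}}\qquad\text{for all finite }p\in(2,2^\ast]\,.
\end{equation}
Moreover, there is a Cartan-Hadamard model satisfying \eqref{curv} on which the reverse inequality holds for all such $p$, with another constant $C$.
\end{theorem}

\begin{theorem}\label{quasi}
Let $C_1,R_0>0$, and set
\[
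\sigma:=\frac{1+\sqrt{1+4C_1}}{2}\,,\qquad\tilde N:=1+\sigma(N-1)\,,\qquad\tilde2:=\frac{2\tilde N}{\tilde N-2}\,.
\]
If $M$ is an $N$-dimensional Cartan-Hadamard manifold with
\begin{equation}\label{curv2}
\Sect_\omega\le-C_1\,r^{-2}\qquad\text{on }M\setminus B_{R_0}\,,
\end{equation}
then $\Lambda_p(M)\le C\sqrt p$ for all finite $p\in[\tilde2,2^\ast]$. Moreover, there is a Cartan-Hadamard model satisfying \eqref{curv2} on which $\Lambda_p=\infty$ for $1\le p<\tilde2$ and, if $N=2$, $\Lambda_p\ge\sqrt p/C$ for all $p>2$.
\end{theorem}

\section{Geometric and functional preliminaries}\label{sec:prel}

To each finite $p>2$ we associate the number $n>2$ defined by
\[
\frac1n+\frac1p=\frac12\,,\qquad\text{that is,}\qquad n=\frac{2p}{p-2}\,,\qquad n-2=\frac4{p-2}\,.
\]
Thus $p$ is the Sobolev exponent in dimension $n$, and $p\le2^\ast$ means $n\ge N$.

\subsection{Area of spheres and Laplacian comparison}
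Write the volume element of $M$ in polar coordinates as $A(r,\theta)\,dr\,d\theta$, let $\omega_{N-1}$ be the area of the unit sphere, and set
\[
w(r):=\frac{\mathrm{meas}(S_r)}{\omega_{N-1}}=\frac1{\omega_{N-1}}\int_{\mathbb S^{N-1}}A(r,\theta)\,d\theta\,,\qquad
\|f\|_{p,w}:=\left(\int_0^\infty|f|^p\,w\,dr\right)^{\frac1p}.
\]
For a radial function $f=f(r)$ we have
\begin{equation}\label{reduction}
\frac{\|f\|_{L^p(M)}}{\|\nabla f\|_{L^2(M)}}=\omega_{N-1}^{\frac1p-\frac12}\,\frac{\|f\|_{p,w}}{\|f'\|_{2,w}}\,.
\end{equation}
The first factor on the right lies between $1/C$ and $C$, so we may work with the second one.

Let $\m:=\Delta r$. We use two standard identities on $M\setminus\{o\}$ (see e.g.~\cite{Petersen}):
\begin{equation}\label{identities}
\partial_rA=\m\,A\,,\qquad\partial_r\m=-|\Hess r|^2-\Ric_o\,.
\end{equation}
We also use the Hessian comparison theorem \cite[Chapter 2]{GW}: if $\psi$ defines a model and $\Sect_\omega\le-\psi''/\psi$, then $\Hess r\ge(\psi'/\psi)(g-dr\otimes dr)$, where $g$ is the metric of $M$. In that case $\m\ge(N-1)\psi'/\psi$, so $w/\psi^{N-1}$ increases from its limit $1$ at $r=0$, and $w\ge\psi^{N-1}$. The choice $\psi(r)=r$ is always allowed, and gives
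\begin{equation}\label{flat}
\Hess r\ge0\,,\qquad\m\ge\frac{N-1}r\,,\qquad w'>0\,,\qquad w(r)\ge r^{N-1}\,.
\end{equation}

\begin{lemma}\label{geom}
Let $M$ be Cartan-Hadamard, with $\Ric_o\le-r^{-2\alpha}$ for $r\ge1$, where $\alpha\in(0,1)$. Put $h(r):=\min\{r,r^\alpha\}$. Then
\[
\int_0^rw\,ds\le h(r)\,w(r)\quad\text{for }r>0\,,\qquad\quad w(r)\ge e^{r^{1-\alpha}-1}\quad\text{for }r\ge1\,.
\]
\end{lemma}

\begin{proof}
We claim that $\m\ge1/h$. For $r\le1$ this is contained in \eqref{flat}. Since $\Hess r\ge0$, we have $|\Hess r|^2\le\m^2$. By \eqref{identities}, along each ray from $o$ the function $u:=\m-r^{-\alpha}$ therefore satisfies
\[
u'\ge\m'\ge r^{-2\alpha}-\m^2=-(\m+r^{-\alpha})\,u\qquad\text{for }r\ge1\,.
\]
As $u(1)\ge0$, an integrating factor shows that $u\ge0$ on $[1,\infty)$, which proves the claim.

Integrating $\partial_rA\ge A/h$ in $\theta$ gives $w\le h\,w'$. Since $h$ is increasing, $\int_0^rw\le h(r)\int_0^rw'=h(r)w(r)$. Since $w(1)\ge1$, also $\log w(r)\ge\int_1^rs^{-\alpha}\,ds\ge r^{1-\alpha}-1$ for $r\ge1$.
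\end{proof}

\subsection{A one-dimensional weighted inequality}

\begin{lemma}\label{oned}
Let $w$ and $h$ be continuous on $[0,\infty)$ and positive on $(0,\infty)$, with $W(r):=\int_0^rw\,ds\le h(r)w(r)$. Let $2<p<\infty$ and suppose that
\[
K:=\sup_{r>0}\ h(r)^{n-2}\int_r^\infty\frac{ds}{w(s)}<\infty\,.
\]
Then $\|f\|_{p,w}\le3\,K^{1/n}\,\|f'\|_{2,w}$ for all $f\in C^1_c([0,\infty))$.
\end{lemma}

\begin{proof}
We may assume $\|f'\|_{2,w}=1$. By Cauchy-Schwarz, $f(r)^2=\left(\int_r^\infty f'\,ds\right)^2\le\int_r^\infty ds/w$, so
\[
h\,|f|^{\frac{p-2}2}=\left(h^{n-2}f^2\right)^{\frac1{n-2}}\le K^{\frac1{n-2}}\,.
\]
Integrating by parts and using Cauchy-Schwarz again,
\[
\|f\|_{p,w}^p=-\int_0^\infty\left(|f|^p\right)'W\,dr\le p\int_0^\infty h\,|f|^{\frac{p-2}2}\cdot|f|^{\frac p2}\,|f'|\,w\,dr\le p\,K^{\frac1{n-2}}\,\|f\|_{p,w}^{p/2}\,.
\]
Since $p(n-2)=2n$, this says that $\|f\|_{p,w}\le p^{2/p}K^{1/n}$. Finally, $p^{2/p}\le e^{2/e}<3$.
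\end{proof}

\section{Proofs of the results}\label{sec:proofs}

\subsection{The sub-hyperbolic range}
Set $\alpha:=\beta/2$ and $\gamma:=\alpha/(1-\alpha)=\beta/(2-\beta)$. Up to a constant factor, the right-hand side of \eqref{upper} equals $\sqrt p\;n^\gamma$. Both $p$ and $n$ exceed $2$, and one of them is at most $4$, so this product is comparable to the sum $\sqrt p+n^\gamma$. It is therefore enough to prove that
\[
\Lambda_p\le C\left(\sqrt p+n^\gamma\right),
\]
and that the reverse inequality holds on one model.

\begin{proof}[Proof of Theorem \ref{main}: the inequality]
Let $\lambda:=\max\{1,R_0,C_0^{-1/(2-\beta)}\}$. The metric $\lambda^{-2}g$ satisfies \eqref{curv} with $C_0=R_0=1$, and passing to it divides $\Lambda_p$ by $\lambda^{1-N/n}\le\lambda$. So we may assume $C_0=R_0=1$. Then Lemma \ref{geom} applies, and it remains to estimate the number $K$ of Lemma \ref{oned}.

Let $s\ge r$. If $s\le1$, we use $h(r)\le r$ and $w(s)\ge s^{N-1}\ge s^{n-1}$. If $s\ge1$, we use $h(r)^{n-2}\le s^{\alpha n}$ and $w(s)\ge e^{s^{1-\alpha}-1}$. This gives
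\[
h(r)^{n-2}\int_r^\infty\frac{ds}{w(s)}\le r^{n-2}\int_r^\infty s^{1-n}\,ds+\int_1^\infty s^{\alpha n}\,e^{1-s^{1-\alpha}}\,ds\,.
\]
The first term equals $1/(n-2)=(p-2)/4\le p$. For the second, the inequality $x^k\le k^ke^x$ with $x=s^{1-\alpha}/2$ and $k=\gamma n$ gives $s^{\alpha n}\le(2\gamma n)^{\gamma n}e^{s^{1-\alpha}/2}$. Hence
\[
K\le p+(2\gamma n)^{\gamma n}\int_1^\infty e^{1-s^{1-\alpha}/2}\,ds=p+C\,(2\gamma n)^{\gamma n}\,.
\]
Since $n>2$, we obtain $K^{1/n}\le\sqrt p+C\,n^\gamma$. Lemma \ref{oned} and \eqref{reduction} now yield \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: optimality]
\emph{The model.} Let $a:=\sqrt{C_0}\,(1+R_0^{-2})$ and
\[
\psi(r):=r\,e^{\varphi(r)}\,,\qquad\varphi(r):=a\int_0^r\frac{s\,ds}{(1+s^2)^{\frac{1+\alpha}2}}\,.
\]
Then $\psi$ is smooth and odd, and $\psi'(0)=1$. For $r>0$ we have $\varphi'=a\,r^{-\alpha}(1+r^{-2})^{-\frac{1+\alpha}2}$. Thus $r^2\varphi'$ is increasing, and $\sqrt{C_0}\,r^{-\alpha}\le\varphi'$ for $r\ge R_0$. It follows that
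\[
\frac{\psi''}\psi=\varphi'^2+\frac{(r^2\varphi')'}{r^2}\ge\varphi'^2\,,
\]
so $\mathbb M^N_\psi$ is Cartan-Hadamard and satisfies \eqref{curv}. Since $\varphi'\le a\,r^{-\alpha}$, the weight $w=\psi^{N-1}$ satisfies
\begin{equation}\label{model}
w(r)\le C\,r^{N-1}\quad\text{for }r\le1\,,\qquad\quad 0\le\frac{w'(r)}{w(r)}\le C\,r^{-\alpha}\quad\text{for }r\ge1\,.
\end{equation}
Fix once and for all $\eta\in C_c^\infty((0,1))$ with $\int_0^1\eta^2=1$. By H\"older's inequality, $\int_0^1|\eta|^p\ge1$ for $p\ge2$.

\smallskip
\emph{A bump far from the pole.} Let $R:=n^{1/(1-\alpha)}$, $\ell:=R^\alpha=n^\gamma$ and $f(r):=\eta\big((r-R)/\ell\big)$. By \eqref{model} we have $w(R)\le w\le C\,w(R)$ on $[R,R+\ell]$, and $\log w(R)\le CR^{1-\alpha}=Cn$. Hence $v:=\ell\,w(R)$ satisfies
\[
\|f\|_{p,w}^p\ge v\,,\qquad\|f'\|_{2,w}^2\le C\,\ell^{-2}\,v\,,\qquad v\le e^{Cn}\,.
\]
Therefore $\Lambda_p\ge\ell\,v^{-1/n}/C\ge n^\gamma/C$. If $N\ge3$, then $p\le6$ and the proof is complete.

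\smallskip
\emph{A bump near the pole.} If $N=2$, take also $f(r):=\eta\big(-\tfrac1p\log r\big)$. We have $r\le w\le Cr$ on $(0,1]$, so the substitution $r=e^{-pt}$ gives
\[
\|f\|_{p,w}^p\ge p\int_0^1|\eta|^p\,e^{-2pt}\,dt\ge e^{-2p}\,,\qquad\|f'\|_{2,w}^2\le\frac Cp\int_0^1\eta'^2\,dt\,.
\]
Thus $\Lambda_p\ge\sqrt p/C$, and the two bounds together give $\Lambda_p\ge(\sqrt p+n^\gamma)/C$.
\end{proof}

The proof of \eqref{upper} uses \eqref{curv} only through the weaker bound $\Ric_o\le-C_0\,r^{-\beta}$. That a Ricci bound suffices was already observed in \cite[Subsection 2.3]{MR}.

\subsection{The quasi-Euclidean case}

\begin{proof}[Proof of Theorem \ref{quasi}]
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\rho>0$ let $\psi_\rho$ solve
\[
\psi''=C_1\,\chi(r/\rho)\,r^{-2}\,\psi\,,\qquad\psi(0)=0\,,\quad\psi'(0)=1\,.
\]
Then $\psi_\rho$ is convex, $\psi_\rho(r)\ge r$, and equality holds on $[0,\rho]$. For $r\ge2\rho$ we have $\psi_\rho=b_1r^\sigma+b_2r^{1-\sigma}$, and $b_1>0$ because $\psi_\rho\ge r$. So $\psi_\rho^{N-1}$ is comparable to $r^{\tilde N-1}$ on $[1,\infty)$, with constants depending on $N,C_1,\rho$.

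Under \eqref{curv2}, comparison with $\psi_{R_0}$ gives $w(r)\ge r^{\tilde N-1}/C$ for $r\ge1$. If $p\in[\tilde2,2^\ast]$ is finite, then $N\le n\le\tilde N$, and together with \eqref{flat} we get $w(r)\ge r^{n-1}/C$ for all $r>0$. Since $w$ is increasing, Lemma \ref{oned} applies with $h(r)=r$ and $K\le C/(n-2)\le Cp$. Hence $\Lambda_p\le C\sqrt p$.

The model defined by $\psi_{R_0/2}$ is Cartan-Hadamard and satisfies \eqref{curv2}. Let $\eta$ be as above and $f(r):=\eta(r/R-1)$, with $R\ge1$. Then $\|f\|_{p,w}/\|f'\|_{2,w}$ is comparable to $R^{\,1+\tilde N/p-\tilde N/2}$, which is unbounded as $R\to\infty$ if $p<\tilde2$. If $N=2$, the bump near the pole again gives $\Lambda_p\ge\sqrt p/C$.
\end{proof}

\end{document}
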